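# On factorial symmetric algebras and their singularities

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $E$ be a finitely generated module over a regular ring $R$, and let $S=\mathrm{Sym}_R(E)$. Samuel [S] studied when $S$ is factorial and raised the question whether it is then Cohen–Macaulay. The *factorial conjecture* of Herzog, Simis and Vasconcelos predicts more: if $S$ is factorial, then $E$ has projective dimension at most one, so that $S$ is locally a complete intersection. See [HSV] and [V].

This paper does not settle the conjecture in full. We prove it, with no restriction on the dimension of $R$ or on the rank and Betti numbers of $E$, when the singularities of $S$ are mild at the *generic point* of each fibre of $\operatorname{Spec}S\to\operatorname{Spec}R$. Here "mild" may mean any of the following:

- complete intersection;
- in the linkage class of a complete intersection;
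- unobstructed, in the sense that the module $T^2$ vanishes.

In particular the conjecture holds whenever $\operatorname{Proj}S$ is regular.

The closest earlier result known to us is Avramov's description of the symmetric algebras that are complete intersections [Av]. There the property is assumed everywhere, including along the zero section, where the equations of $S$ are exactly the relations of $E$. We assume it only at one point of the fibre. The cases of the conjecture treated in [HSV], [SUV] and [V] come from restrictions on the presentation or the resolution of $E$.

The same argument determines the local structure of sheaves with smooth projectivization. On a smooth variety, such a sheaf of rank at least two always has homological dimension at most one. Ballico and Wiśniewski [BW, 2.7] proved this when the rank is at least the dimension of the base minus one, or when the fibre dimension jumps by at most one.

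Section 1 fixes the setting. Section 2 locates the complete intersection points of a symmetric algebra, using the determinant familiar from the theory of linkage. Section 3 contains examples. Section 4 uses the rigidity of Tor, in the manner of Huneke and Wiegand [HW] and of Jothilingam [J]. Sections 5 and 6 give the two applications.

**Notation and assumptions.** Rings are noetherian and modules are finitely generated. Unless stated otherwise, $R$ is a regular domain. In Sections 4 and 6 we also assume that $R$ contains a field. We write $M^*$ for the dual of a module and $\mathrm{pd}$ for projective dimension. Varieties are irreducible and defined over an algebraically closed field of any characteristic.

## 1. Symmetric algebras.

*(1.0).* Let $E$ be an $R$-module of rank $r$ and let $S=\mathrm{Sym}_R(E)$. The fibre of $\operatorname{Spec}S$ over a prime $\mathfrak p\subset R$ is an affine space. We denote by $S(\mathfrak p)$ the local ring of $S$ at the generic point of this fibre. It is a localization of the local ring of $S$ at any other point over $\mathfrak p$.

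To describe it, localize $R$ at $\mathfrak p$, so that $(R,\mathfrak m)$ is local of dimension $n$. Take a minimal presentation
$$0\longrightarrow K\longrightarrow R^\nu\longrightarrow E\longrightarrow 0,\qquad c:=\operatorname{rank}K=\nu-r .$$
Then $S=B/J$, where $B=R[t_1,\dots,t_\nu]$ and $J$ is generated by the linear forms belonging to $K$. Put
$$R'=B_{\mathfrak mB},\qquad K'=K\otimes_RR',\qquad I=JR',\qquad A=R'/I=S(\mathfrak m).$$
The ring $R'$ is regular local of dimension $n$. It is faithfully flat over $R$, with maximal ideal $\mathfrak mR'$. The inclusion $K\subset B$ induces a map
$$t:K'\longrightarrow R'\qquad\text{with}\qquad t(K')=I .$$
We keep this notation whenever $R$ is local.

**Lemma 1.1.** *If $\operatorname{Spec}S$ is irreducible, then $I$ has a unique minimal prime, and it has height $c$. In particular $\dim A=n-c$.*

**Proof.** The radical of $J$ is prime. It lies over the zero ideal of $R$, because the generic fibre is not empty. Over the fraction field of $R$, the ideal $J$ is generated by $c$ independent linear forms, so its height is $c$. Finally $J\subset\mathfrak mB$, since the presentation is minimal. ∎

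**Lemma 1.2.** *If $S$ is factorial and $\operatorname{ht}\mathfrak p\ge2$, then $\operatorname{depth}S(\mathfrak p)\ge2$.*

**Proof.** Localize at $\mathfrak p$, and let $x,y$ be part of a regular system of parameters of $R$. Since $S$ is a graded domain with $S_0=R$, these elements remain irreducible and non-associate in $S$. So they are non-associate primes of $S$, and they form a regular sequence. Both lie in $\mathfrak mS$. ∎

## 2. Complete intersection points.

We say that $S$ *contracts no divisor* if $\dim S(\mathfrak p)\ge2$ for every prime $\mathfrak p$ of height at least two.

**Theorem 2.1.** *Assume that $\operatorname{Spec}S$ is irreducible and that $S$ contracts no divisor. For a prime $\mathfrak p\subset R$ the following are equivalent:*

*(a) $\mathrm{pd}\,E_{\mathfrak p}\le1$;*

*(b) $S$ is a complete intersection at every point over $\mathfrak p$;*

*(c) $S$ is a complete intersection at some point over $\mathfrak p$.*

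**Proof.** Localize at $\mathfrak p$. If (a) holds, then $K$ is free, so $J$ is an ideal of height $c$ generated by $c$ elements. This gives (b), and (b) implies (c).

Assume (c). Then $A$ is a complete intersection, so $I$ is generated by $c$ elements by Lemma 1.1. Choose $a_1,\dots,a_c\in K'$ such that the $t(a_i)$ generate $I$.

Since $R'$ is factorial, $(\bigwedge^cK')^{**}\cong R'$. Let $g\in R'$ be the image of $a_1\wedge\dots\wedge a_c$. At a prime where $K'$ is free, $g$ is a unit exactly when the $a_i$ form a basis.

We claim that $g$ is a unit of $R'$. Suppose not, and let $\mathfrak Q$ be a minimal prime of $I+(g)$. By Krull's theorem its height is at most $c+1$, so $\dim A_{\mathfrak Q}\le1$.

Put $\mathfrak q=\mathfrak Q\cap R$. The ring $A_{\mathfrak Q}$ is the local ring of $S$ at a point over $\mathfrak q$, so $S(\mathfrak q)$ is one of its localizations. Hence $\dim S(\mathfrak q)\le1$. As $S$ contracts no divisor, $\operatorname{ht}\mathfrak q\le1$. The torsion-free module $K_{\mathfrak q}$ is therefore free, and $K'_{\mathfrak Q}$ is free of rank $c$.

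The ideal $I_{\mathfrak Q}$ has height $c$, so the $t(a_i)$ generate it minimally. It follows that the $a_i$ are linearly independent modulo $\mathfrak QK'_{\mathfrak Q}$, and thus form a basis of $K'_{\mathfrak Q}$. Then $g\notin\mathfrak Q$, a contradiction. This proves the claim.

The map $(R')^c\to K'$ given by the $a_i$ is now an isomorphism at every prime of height at most one. Its composite with the inclusion $K'\subset(K')^{**}$ is a map of reflexive modules, hence an isomorphism. So $K'$ is free, and by faithful flatness $K$ is free. ∎

Thus the locus where $S$ fails to be a complete intersection is a union of whole fibres.

## 3. Examples.

The first two examples show that we can drop neither the hypothesis on divisors nor the regularity of $R$ from Theorem 2.1.

**Example 3.1.** Let $(R,\mathfrak m)$ be regular local of dimension $n\ge3$, and let $E=\mathfrak m$. Then $S$ is the Rees algebra of $\mathfrak m$, which is a domain, and $\operatorname{Proj}S$ is regular. However $\mathrm{pd}\,E=n-1$. Here $S(\mathfrak m)$ has dimension one.

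**Example 3.2.** Let $S$ be the Plücker ring of the Grassmannian $G(2,5)$. Give the coordinates $p_{i5}$ degree one and the other coordinates degree zero. One Plücker relation then has degree zero, and the other four have degree one. Thus $S=\mathrm{Sym}_R(E)$, where $R$ is the Plücker ring of $G(2,4)$, a singular factorial hypersurface.

The module $E$ is the cokernel of a $4\times4$ matrix factorization of the Plücker quadric, so it has infinite projective dimension. Nevertheless $S$ is factorial and regular away from its vertex, and all the rings $S(\mathfrak p)$ are regular.

**Example 3.3.** Let $r\ge2$ and $c\ge1$, and put $\nu=r+c$ and $n=\nu+c-1$. On $\mathbf A^n$, with coordinates $x_0,\dots,x_{n-1}$, let $\mathcal E$ be the cokernel of the Hankel matrix
$$(x_{i+j})_{0\le i<\nu,\ 0\le j<c}:\ \mathcal O^c\longrightarrow\mathcal O^\nu .$$
For $u\ne0$ the $c$ linear forms $\sum_iu_ix_{i+j}$ are independent. So $\mathbf P(\mathcal E)$ is a vector bundle over $\mathbf P^{\nu-1}$, and in particular a smooth variety. The sheaf $\mathcal E$ has rank $r$. The fibre over the origin has dimension $\nu-1=(n+r-1)/2$.

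## 4. Conormal modules and obstructions.

We use three known facts about modules over a regular local ring containing a field.

*(4.0.1) Rigidity* [Au], [L]. If $\mathrm{Tor}_1(C,N)=0$, then $\mathrm{Tor}_i(C,N)=0$ for all $i\ge1$.

*(4.0.2) The depth formula* [Au]. If $C$ and $N$ are non-zero and $\mathrm{Tor}_i(C,N)=0$ for all $i\ge1$, then
$$\mathrm{pd}\,C=\operatorname{depth}N-\operatorname{depth}(C\otimes N).$$

*(4.0.3) The syzygy theorem* [EG]. A non-free $k$-th syzygy has rank at least $k$. In particular, if a non-free module is locally free on the punctured spectrum, its depth is at most its rank.

The passage to Tor in the next lemma is due to Huneke and Wiegand [HW] in case (a) and to Jothilingam [J] in case (b).

**Lemma 4.1.** *Let $(R,\mathfrak m)$ be regular local of dimension $n$. Let $M$ be a reflexive module of rank $c$ that is locally free on the punctured spectrum $U$. Let $N$ be a module with $2\le\operatorname{depth}N\le n-c$. Then $M$ is free if either of the following holds:*

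*(a) $H^1_{\mathfrak m}(M\otimes N)=0$;*

*(b) $\mathrm{Ext}^1_R(M,N)=0$.*

**Proof.** Suppose that $M$ is not free. Then $M^*$ is not free either.

(a) Dualizing a presentation of $M^*$ gives an exact sequence
$$0\longrightarrow M\longrightarrow G_0\longrightarrow G_1\longrightarrow C\longrightarrow0$$
with $G_0$ and $G_1$ free. It is locally split on $U$. Since $\operatorname{depth}N\ge2$, the kernel of $G_0\otimes N\to G_1\otimes N$ is $\Gamma(U,M\otimes N)$. Therefore
$$\mathrm{Tor}_1(C,N)=\operatorname{coker}\bigl(M\otimes N\to\Gamma(U,M\otimes N)\bigr)=H^1_{\mathfrak m}(M\otimes N)=0 .$$
By (4.0.1) and (4.0.2), $\mathrm{pd}\,C\le n-c$. Hence $\mathrm{pd}\,M\le n-c-2$, that is, $\operatorname{depth}M\ge c+2$. This contradicts (4.0.3).

(b) Let $P_\bullet$ be a free resolution of $M$. Let $Z$ and $C$ be the kernel and the cokernel of $P_1^*\to P_2^*$, and let $L$ be the kernel of $P_1^*\otimes N\to P_2^*\otimes N$. There are natural maps
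$$P_0^*\otimes N\longrightarrow Z\otimes N\longrightarrow L .$$
The composite has cokernel $\mathrm{Ext}^1(M,N)=0$. The second map has cokernel $\mathrm{Tor}_1(C,N)$ and kernel $\mathrm{Tor}_2(C,N)$. So $\mathrm{Tor}_1(C,N)=0$, and by (4.0.1) the second map is an isomorphism.

The first map is therefore surjective. Its cokernel is $\mathrm{Ext}^1(M,R)\otimes N$, so $\mathrm{Ext}^1(M,R)=0$ by Nakayama's lemma. We obtain an exact sequence
$$0\longrightarrow M^*\longrightarrow P_0^*\longrightarrow P_1^*\longrightarrow P_2^*\longrightarrow C\longrightarrow0 .$$
Again $\mathrm{pd}\,C\le n-c$ by (4.0.2). Hence $\operatorname{depth}M^*\ge c+3$, which contradicts (4.0.3). ∎

For the ring $A=R'/I=S(\mathfrak p)$ of (1.0), put
$$T^2(A)=\mathrm{Ext}^1_A(I/I^2,A).$$
When $A$ is reduced, this is the usual obstruction module of Lichtenbaum and Schlessinger.

**Theorem 4.2.** *Assume that $\operatorname{Spec}S$ is irreducible. Assume also that, for every prime $\mathfrak p$ of height at least two, the ring $A=S(\mathfrak p)$ has depth at least two and satisfies at least one of the conditions*
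$$T^2(A)=0,\qquad H^1_{\mathfrak pA}(I/I^2)=0 .$$
*Then $\mathrm{pd}\,E\le1$.*

**Proof.** Suppose not. Choose $\mathfrak p$ minimal with $\mathrm{pd}\,E_{\mathfrak p}\ge2$, and localize at $\mathfrak p$. Then $n\ge2$, and $K$ is locally free on the punctured spectrum of $R$. So $K'$ is locally free on the punctured spectrum of $R'$.

Put $M=(K')^{**}$. The quotient $M/K'$ has finite length, and $t$ extends to a map $M\to R'$. The module $t(M)/I$ is a submodule of $A$ of finite length. It vanishes because $A$ has positive depth. Thus $t(M)=I$, and we have an exact sequence
$$0\longrightarrow\tau\longrightarrow M\otimes_{R'}A\longrightarrow I/I^2\longrightarrow0 .$$

At a non-maximal prime containing $I$, the module $M$ is free of rank $c$ and $I$ has height $c$. A basis of $M$ therefore maps to a regular sequence there. It follows that $\tau$ has finite length. Since $\operatorname{depth}A\ge2$, we get
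$$H^1_{\mathfrak mR'}(M\otimes A)\cong H^1_{\mathfrak mA}(I/I^2),\qquad \mathrm{Ext}^1_A(M\otimes A,A)\cong T^2(A).$$

Change of rings gives an exact sequence
$$0\to\mathrm{Ext}^1_A(M\otimes A,A)\to\mathrm{Ext}^1_{R'}(M,A)\to\mathrm{Hom}_A\bigl(\mathrm{Tor}_1^{R'}(M,A),A\bigr).$$
The last term is zero, because the Tor module has finite length. So $\mathrm{Ext}^1_{R'}(M,A)\cong T^2(A)$.

By Lemma 1.1, $2\le\operatorname{depth}A\le n-c$. Lemma 4.1, applied over $R'$ with $N=A$, shows that $M$ is free. Then $I=t(M)$ is generated by $c$ elements, and $A$ is a complete intersection.

The assumption on depths implies that $S$ contracts no divisor. Theorem 2.1 now gives $\mathrm{pd}\,E\le1$, a contradiction. ∎

## 5. Smooth projectivizations.

Let $Y$ be a smooth variety of dimension $n$, and let $\mathcal E$ be a coherent sheaf on $Y$ of rank $r\ge2$. Put $X=\mathbf P(\mathcal E)=\operatorname{Proj}\mathrm{Sym}\,\mathcal E$. The next lemma is a local form of the specialization argument in [BW, 2.2].

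**Lemma 5.1.** *If $X$ is integral and locally factorial, then $\operatorname{Spec}\mathrm{Sym}\,\mathcal E$ is irreducible and contracts no divisor.*

**Proof.** The complement of the zero section is a $\mathbf G_m$-bundle over $X$, and it is dense because $X\to Y$ is surjective. This gives irreducibility. It also shows that $\dim S(\mathfrak p)$ is the codimension in $X$ of the generic point of the fibre over $\mathfrak p$. This codimension is positive when $\mathfrak p\ne0$.

Replace $Y$ by the spectrum of a local ring $(R,\mathfrak m)$ of dimension at least two. Suppose that the closed fibre $D\cong\mathbf P^{\nu-1}$ is a divisor. Then $D$ is Cartier, and $\mathfrak m\mathcal O_X=\mathcal O_X(-D)$.

Choose a discrete valuation ring $V$ that dominates $R$ and has the same fraction field. The quotient of $\mathcal E\otimes V$ by its torsion is free of rank $r$. It defines a morphism $\mathbf P^{r-1}_V\to X$ which is linear on each fibre.

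The pull-back of $\mathcal O_X(D)$ is trivial on the generic fibre, so it has degree zero on the special fibre. Since $r\ge2$, the line bundle $\mathcal O_D(-D)$ is trivial.

This line bundle is generated by the images of the elements of $\mathfrak m$. So a single element $x\in\mathfrak m$ generates it. Then $x\mathcal O_X=\mathfrak m\mathcal O_X$ near $D$, and by properness on all of $X$. As $X\to\operatorname{Spec}R$ is surjective, $x$ vanishes only at $\mathfrak m$. This is impossible when $\dim R\ge2$. ∎

**Theorem 5.2.** *Let $\mathcal E$ be a coherent sheaf of rank $r\ge2$ on a smooth variety $Y$ of dimension $n$. Assume that $\mathbf P(\mathcal E)$ is a smooth variety. Then:*

*(a) locally on $Y$ there is an exact sequence $0\to\mathcal O^c\to\mathcal O^{r+c}\to\mathcal E\to0$;*

*(b) all symmetric powers of $\mathcal E$ are reflexive;*

*(c) a fibre of dimension $f\ge r$ satisfies $2f\le n+r-1$.*

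**Proof.** Part (a) follows from Lemma 5.1 and Theorem 2.1.

For (b), note first that $\mathcal E$ is free in codimension one. Indeed, torsion at a point of codimension one would give a second component of $\mathbf P(\mathcal E)$. Now localize at a point of codimension at least two. By (a), the ring $S$ is a complete intersection, and by Lemma 5.1 the prime $\mathfrak mS$ has height at least two. So $\mathfrak m$ has grade at least two on $S$, and hence on each graded piece of $S$. This proves reflexivity.

For (c), let $y$ be a closed point whose fibre has dimension $f\ge r$. Put $\nu=f+1$ and $c=\nu-r\ge1$, and let $(\varphi_{ij})$ be a minimal presentation matrix of $\mathcal E$ at $y$. By (a), near this fibre $X$ is the complete intersection in $Y\times\mathbf P^{\nu-1}$ of the $c$ equations $\sum_i\varphi_{ij}t_i=0$. Smoothness along the fibre says that
$$\sum_{i,j}u_iv_j\,d\varphi_{ij}(y)\ne0\qquad\text{for all }u\ne0,\ v\ne0 .$$
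So the Segre variety $\mathbf P^{\nu-1}\times\mathbf P^{c-1}$ misses a linear subspace of codimension at most $n$. Hence $n\ge\nu+c-1=2f-r+1$. ∎

**Remark.** The bound in (c) is sharp by Example 3.3. For a smooth base it improves the bound $f\le n$ of [BW, 2.4].

## 6. Factorial symmetric algebras.

Recall that an ideal is *licci* if it lies in the linkage class of a complete intersection. We use two further known results.

- A licci ideal $I$ in a regular local ring has Cohen–Macaulay quotient $A$, and $I/I^2\otimes\omega_A$ is a maximal Cohen–Macaulay $A$-module [BU].
- A factorial Cohen–Macaulay quotient of a regular local ring is Gorenstein [M].

**Theorem 6.1.** *Let $R$ be a regular domain containing a field, and let $E$ be an $R$-module such that $S=\mathrm{Sym}_R(E)$ is factorial. For each prime $\mathfrak p$ of height at least two, write $S(\mathfrak p)=R'/I$ as in (1.0). Assume that for each such $\mathfrak p$ at least one of the following holds:*

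*(i) $S$ is a complete intersection at some point over $\mathfrak p$;*

*(ii) the ideal $I$ is licci;*

*(iii) the conormal module $I/I^2$ has depth at least two;*

*(iv) $T^2(S(\mathfrak p))=0$.*

*Then $\mathrm{pd}\,E\le1$, and $S$ is locally a complete intersection. In particular $S$ is Cohen–Macaulay.*

**Proof.** The ring $S$ is a domain, and $\operatorname{depth}S(\mathfrak p)\ge2$ by Lemma 1.2.

In case (i) the module $I/I^2$ is free, so (iii) holds. In case (ii) the ring $S(\mathfrak p)$ is Cohen–Macaulay and factorial, hence Gorenstein. Then $I/I^2$ is maximal Cohen–Macaulay, and again (iii) holds.

So in every case one of the two conditions of Theorem 4.2 is satisfied, and $\mathrm{pd}\,E\le1$. The last assertion follows from Theorem 2.1. ∎

The general conjecture is not decided here. The proof of Theorem 4.2 shows what a counterexample would have to look like. Over a minimal prime $\mathfrak p$ with $\mathrm{pd}\,E_{\mathfrak p}\ge2$, the obstruction module would be non-zero at the generic point of the fibre, and therefore along the whole fibre.
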